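\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
\newcommand{\To}{\Rightarrow}
\newcommand{\dbl}{d_{\rm BL}}

\begin{document}

\title[The mean-field limit of reflected Brownian motion]{A short proof of the mean-field limit for reflected Brownian motion in the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ Brownian particles be reflected at the origin, and let each be displaced by $a$ times the average boundary local time of the others. Atar showed that for every $a>-1$ this system propagates chaos, with limit
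\[
\oo X(t)=\oo X_0+\oo W(t)+\oo L(t)+a\,\E\oo L(t),\qquad t\ge0.
\]
He also obtained the same limit, quenched and annealed, for random coefficients with mean $a$ and values in a compact subset of $(-1,1)$. We give short proofs of both theorems under the original hypotheses. The particles are compared directly with noninteracting ones. In the homogeneous case the comparison is a single deterministic inequality for the averaged Skorohod map, which also gives uniqueness of the limit. No penalization, tightness argument or tail estimate for local times is needed.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$, consider the system of particles on the half-line
\begin{equation}\label{sys}
X^n_i(t)=X^n_{0,i}+W^n_i(t)+L^n_i(t)+\frac1{n-1}\sum_{j\ne i}\rho^n_{ij}L^n_j(t),
\qquad i\in[n],\ t\ge0,
\end{equation}
where the $W^n_i$ are independent Brownian motions (BM) and $L^n_i$ is the boundary term that keeps $X^n_i$ nonnegative. The vector $X^n$ is a semimartingale reflected Brownian motion (SRBM) in the orthant. When all the coefficients $\rho^n_{ij}$ equal $a$, the candidate for the large $n$ limit of one particle is the {\it nonlinear RBM}
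\begin{equation}\label{NLR}\tag{NLR}
\oo X(t)=\oo X_0+\oo W(t)+\oo L(t)+a\la(t),\qquad \la(t)=\E\oo L(t).
\end{equation}
Atar \cite{atar} proved that \eqref{NLR} is well posed and that chaos propagates for all $a>-1$, which is the whole range in which the SRBM exists. He also proved that the limit is unchanged for a class of random coefficients of mean $a$. The purpose of this paper is to give simpler proofs of these two results, stated below as Theorems \ref{th1} and \ref{th2}.

The idea is as follows. Let $\Phi_mf$ be the mean boundary term produced by reflecting $z+f$, where $f$ is a fixed path and $z$ is a random path with law $m$. Both \eqref{NLR} and the homogeneous particle system reduce to an equation
\begin{equation}\label{fp}
f=c\,\Phi_mf
\end{equation}
for one real-valued path. For \eqref{NLR}, $m$ is the law of $\oo X_0+\oo W$ and $c=a$. For the particle system, $m$ is the empirical law of the driving paths and $c$ is close to $a$. If $|c|<1$ then $c\,\Phi_m$ is a contraction in the uniform norm, so the difficulty lies in $c\ge1$. Lemma \ref{key} shows that, for every $c>-1$, a path that nearly solves \eqref{fp} is close to any exact solution. By a law of large numbers, $a\la$ nearly solves the equation of the particle system. Convergence follows.

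\subsection*{Motivation}
Reflected Brownian motions in the orthant are the heavy-traffic limits of open queueing networks \cite{reiman}, so \eqref{sys} with nonpositive coefficients describes a large network with weak routing between any two stations. In \cite{atar2}, propagation of chaos for \eqref{sys} is used to obtain the joint heavy-traffic and many-station limit of Jackson networks.

\subsection*{Related work}
The proof in \cite{atar} replaces reflection by a penalizing drift, applies a mean-field limit theorem to the penalized diffusions, and then removes the penalty, both in the limit equation and, uniformly in $n$, in the particle system. This requires tightness, and estimates on the negative parts and moduli of continuity of the penalized processes. Random coefficients are handled there by comparison with the homogeneous system, using Gaussian tail bounds for local times and their moduli of continuity. These steps are not needed here.

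Earlier, Baker, Hambly and Jettkant \cite{bhj} treated $a\le0$ with i.i.d.\ initial conditions, including the regime in which solutions break down. They write the limit equation as a fixed point problem for $\la$, and for $-1<a\le0$ they obtain convergence, with a rate, by coupling.

Several of our ingredients come from earlier work. The monotonicity inequality from which Lemma \ref{key} starts is Tanaka's \cite{tan79}. Atar uses it, followed by averaging, for uniqueness in \eqref{NLR} and for removing the penalty; the rewriting \eqref{rew} is also his. Regarding a particle system as the limit equation with an empirical input law is an idea of Tanaka \cite{tan84}, developed in \cite{cdfm}. Coupling with copies of the nonlinear process is the classical method of \cite{szn}. The contraction estimate in Section \ref{sec4} goes back to \cite{hr} and is used in \cite{atar} as well. What we add is the stability form of the averaged inequality, and its pathwise application to the empirical law. For random coefficients, we observe that the environment matters only through its row averages.

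\subsection*{Notation}
Write $[n]=\{1,\dots,n\}$, $\R_+=[0,\infty)$ and $x^\pm=\max(\pm x,0)$. The space $C^{(k)}=C(\R_+,\R^k)$ carries the topology of locally uniform convergence, and $\|f\|_t=\sup_{s\le t}|f(s)|$. The paths in $C^{(1)}$ that vanish at $0$ form $C_0$, and the nondecreasing paths in $C_0$ form $C_+$. For a Polish space $E$, $\calP(E)$ is the space of probability measures on $E$ with the weak topology. It is metrized by $\dbl(m,m')=\sup|\int h\,dm-\int h\,dm'|$, the supremum being over $1$-Lipschitz $h$ with $|h|\le1$. Convergence in law is written $\To$. For an $n$-tuple $v$ of numbers or paths,
\[
\lan v\ran=\frac1n\sum_{j}v_j,\qquad \lan v\ran_i=\frac1{n-1}\sum_{j\ne i}v_j .
\]

\section{Setting and results}\label{sec2}

Fix $b\in\R$, $\sigma>0$ and $\mu_0\in\calP(\R_+)$. For each $n$, the processes $W^n_i$, $i\in[n]$, are independent BMs started at $0$, with drift $b$ and diffusion coefficient $\sigma$, and $W^n$ is independent of $X^n_0$. (In the usual definition of an SRBM \cite{tw,wil}, this last property follows from the martingale requirement on $W^n$ and L\'evy's characterization.) As in \cite[Section 1]{atar}, we assume throughout that the initial conditions $X^n_{0,i}\in\R_+$, $i\in[n]$, are exchangeable, and that
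\begin{equation}\label{init}
\frac1n\sum_{i}\delta_{X^n_{0,i}}\to\mu_0\quad\text{in probability.}
\end{equation}
They need not be independent or have any moments.

A {\it solution} to \eqref{sys} is a pair of continuous adapted processes $(X^n,L^n)$ that a.s.\ satisfies \eqref{sys} and
\begin{equation}\label{bdry}
X^n_i\ge0,\qquad L^n_i\in C_+,\qquad \int_0^\infty X^n_i\,dL^n_i=0,\qquad i\in[n].
\end{equation}
For a solution, set
\[
\mu^n_t=\frac1n\sum_i\delta_{(X^n_i(t),L^n_i(t))},\qquad \la^n=\lan L^n\ran .
\]
In \eqref{NLR}, $\oo X_0\sim\mu_0$, and $\oo W$ is an independent BM with the same parameters $b,\sigma$. The pair $(\oo X,\oo L)$ is required to satisfy the conditions in \eqref{bdry}, and $\la$ to be finite and continuous.

\subsection{Deterministic reflection}
Let $\rho^n_{ij}=a>-1$ for all $i\ne j$. Every principal submatrix of the reflection matrix then has positive row sums. So the matrix is completely-$\mathcal S$, and \eqref{sys} has a weak solution, unique in law \cite{tw,wil}. Our proof applies to any solution. The first result is \cite[Theorem 2.4]{atar}.

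\begin{theorem}\label{th1}
Let $a>-1$.

i. Equation \eqref{NLR} has a strong solution $(\oo X,\oo L,\la)$, and pathwise uniqueness holds.

ii. Let $\mu_t$ be the law of $(\oo X(t),\oo L(t))$, so that $\la(t)=\int y\,\mu_t(dx,dy)$, and let $(\oo X_i,\oo L_i)$ be independent copies of $(\oo X,\oo L)$. Then, as $n\to\infty$,
\begin{align}
(X^n_i,L^n_i)_{i\in[k]}&\To(\oo X_i,\oo L_i)_{i\in[k]}
&&\text{in $C^{(2k)}$, for every $k\in\N$,}\label{c1}\\
(\mu^n,\la^n)&\to(\mu,\la)
&&\text{in $C(\R_+,\calP(\R_+^2))\times C^{(1)}$, in probability.}\label{c2}
\end{align}
\end{theorem}

\subsection{Random reflection}
Now let the $\rho^n_{ij}$ be random variables on a probability space $(\Xi,\mathcal A,Q)$.

\begin{assumption}\label{assn}
There are constants $r<1$ and $a$ such that, for all $n$ and $i$, the variables $\rho^n_{ij}$, $j\ne i$, take values in $[-r,r]$, have mean $a$, and are independent.
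\end{assumption}

For each $\xi\in\Xi$, system \eqref{sys} with coefficients $\rho^n_{ij}(\xi)$ has a unique solution. It is obtained by iterating a contraction \cite{hr}, \cite[Section 7]{wil}, and is therefore a measurable function of $(\xi,X^n_0,W^n)$. The {\it quenched} measure $Q_\xi$ is the law of the system in the environment $\xi$, where the law of $(X^n_0,W^n)$ does not depend on $\xi$. The {\it annealed} measure is $\mathbb Q(d\xi,d\omega)=Q(d\xi)Q_\xi(d\omega)$. The second result is \cite[Theorem 2.7]{atar}.

\begin{theorem}\label{th2}
Under Assumption \ref{assn}, \eqref{c1} and \eqref{c2} hold under $Q_\xi$ for $Q$-a.e.\ $\xi$, and also under $\mathbb Q$.
\end{theorem}

\section{Deterministic reflection coefficients}\label{sec3}

We derive Theorem \ref{th1} from three propositions, which concern the limit equation, a system without interaction, and the distance between that system and \eqref{sys}. They are proved in Sections \ref{sec32}--\ref{sec34}, after the main inequality in Section \ref{sec31}.

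For $z\in C^{(1)}$ with $z(0)\ge0$, let $\Psi(z)(t)=\sup_{s\le t}z(s)^-$. By Skorohod's lemma \cite[Lemma 3.6.14]{ks}, $\Psi(z)$ is the only $\ell\in C_+$ for which $x=z+\ell$ is nonnegative and $\int x\,d\ell=0$. From the formula for $\Psi$,
\begin{align}
\|\Psi(z)-\Psi(z')\|_t&\le\|z-z'\|_t,\label{lip}\\
\Psi(z)(t)-\Psi(z)(s)&\le\sup_{s\le u\le t}\big(z(s)-z(u)\big),\qquad s\le t,\label{inc}
\end{align}
the latter because $z(u)^-\le z(s)^-+(z(s)-z(u))^+$. In particular, $\Psi(z)(t)\le\|z-z(0)\|_t$.

\begin{proposition}\label{p1}
For $a>-1$, \eqref{NLR} has a pathwise unique strong solution.
\end{proposition}

With $\la$ from this solution, define particles that have the same input as \eqref{sys} but do not interact:
\[
Z^n_i=X^n_{0,i}+W^n_i,\qquad
\oo L^n_i=\Psi(Z^n_i+a\la),\qquad
\oo X^n_i=Z^n_i+a\la+\oo L^n_i .
\]
In the next two statements $T>0$ is arbitrary.

\begin{proposition}\label{p2}
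The pairs $(\oo X^n_i,\oo L^n_i)$, $i\in[n]$, are exchangeable and satisfy \eqref{c1}. Moreover,
\[
\eps_n:=\sup_{\theta\in[-1,1]^n}\E\Big\|\frac1n\sum_j\theta_j(\oo L^n_j-\la)\Big\|_T\to0 .
\]
\end{proposition}

\begin{proposition}\label{p3}
Let $\rho^n_{ij}=a>-1$. Then $\Delta^n_i:=\|X^n_i-\oo X^n_i\|_T+\|L^n_i-\oo L^n_i\|_T$ satisfies
\begin{equation}\label{close}
\max_{i\in[n]}\E\Delta^n_i\to0 .
\end{equation}
\end{proposition}

We will use the following standard fact \cite[Chapter I, Proposition 2.2]{szn}. Let $U^n_1,\dots,U^n_n$ be exchangeable random elements of a Polish space $E$, and let $m\in\calP(E)$. Then
\begin{equation}\label{chaos}
\frac1n\sum_i\delta_{U^n_i}\to m\text{ in probability}
\quad\text{if and only if}\quad
(U^n_i)_{i\in[k]}\To m^{\otimes k}\text{ for every $k$.}
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{th1}.}
Part (i) is Proposition \ref{p1}. The convergence \eqref{c1} holds for the noninteracting particles, and \eqref{close}, valid for every $T$, transfers it to $(X^n_i,L^n_i)$.

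For \eqref{c2}, let $M^n$ be the empirical law of the pairs $(\oo X^n_i,\oo L^n_i)$ on $C([0,T],\R^2)$, and let $M$ be the law of $(\oo X,\oo L)$ on this space. By Proposition \ref{p2} and \eqref{chaos}, $M^n\to M$ in probability. Since evaluation at time $t$ is $1$-Lipschitz,
\[
\sup_{t\le T}\dbl(\mu^n_t,\mu_t)\le\lan\Delta^n\ran+\dbl(M^n,M).
\]
Also, $\E\|\la^n-\la\|_T\le\E\lan\Delta^n\ran+\eps_n$. By \eqref{close}, both bounds tend to $0$, the first in probability.
\qed

\medskip
This deduction used the interacting system only through \eqref{close}, so it will serve again in Section \ref{sec4}. Within proofs, we now drop the superscript $n$ from processes.

\subsection{The main inequality}\label{sec31}

Let $m$ be a probability measure on $\{z\in C^{(1)}:z(0)\ge0\}$ such that $\int\|z-z(0)\|_t\,m(dz)<\infty$ for all $t$. For $f\in C_0$, define
\[
\Phi_mf(t)=\int\Psi(z+f)(t)\,m(dz).
\]
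By dominated convergence $\Phi_mf\in C_+$, and by \eqref{lip} the map $\Phi_m$ is continuous.

\begin{lemma}\label{key}
Let $c>-1$ and $f,g\in C_0$, and write $F=\Phi_mf$, $G=\Phi_mg$. If $f=cF$, then
\[
\|F-G\|_T\le\eta+\sqrt{2\eta\,G(T)},\qquad\text{where}\quad
\eta=\frac{2}{1+c}\,\|g-cG\|_T .
\]
\end{lemma}

\noindent{\bf Proof.}
Fix $t\le T$. Given $z$, let $\ell=\Psi(z+f)$, $\ell'=\Psi(z+g)$ and $h=\ell-\ell'$. The paths $x=z+f+\ell$ and $x'=z+g+\ell'$ are nonnegative, and $\int x\,d\ell=\int x'\,d\ell'=0$. Hence
\[
\tfrac12h(t)^2+\int_0^t(f-g)\,dh=\int_0^t(x-x')\,dh=-\int_0^tx\,d\ell'-\int_0^tx'\,d\ell\le0 .
\]
Integrate with respect to $m(dz)$. The mean of $h$ is $H:=F-G$, and $f-g$ does not depend on $z$. Thus Jensen's inequality in the first term and Fubini's theorem in the second give
\[
\tfrac12H(t)^2+\int_0^t(f-g)\,dH\le0 .
\]
Substitute $f-g=cH-(g-cG)$. Since $F,G\in C_+$, we obtain
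\[
\frac{1+c}2\,H(t)^2\le\int_0^t(g-cG)\,dH\le\|g-cG\|_T\,\big(F(T)+G(T)\big).
\]
Therefore $u=\|H\|_T$ satisfies $u^2\le\eta\,(u+2G(T))$, which implies the claim.
\qed

\subsection{Proof of Proposition \ref{p1} (the limit equation)}\label{sec32}

Let $m$ be the law of $\oo Z=\oo X_0+\oo W$. By Skorohod's lemma, $(\oo X,\oo L,\la)$ solves \eqref{NLR} exactly when $\la\in C_+$ and
\[
\la=\Phi_m(a\la),\qquad \oo L=\Psi(\oo Z+a\la),\qquad \oo X=\oo Z+a\la+\oo L .
\]
The last two formulas define processes adapted to $\oo Z$. It is thus enough to show that the first equation has exactly one solution.

If $\la$ and $\la'$ are solutions, apply Lemma \ref{key} with $c=a$, $f=a\la$ and $g=a\la'$. Then $\eta=0$ for every $T$, so $\la=\la'$.

For existence, note that $a^-<1$, and that $\omega(\delta):=\E\|\oo W\|_\delta$ is finite and tends to $0$ as $\delta\downarrow0$. The set
\[
K=\Big\{\la\in C_+:\ \la(t)-\la(s)\le\frac{\omega(t-s)}{1-a^-}\ \text{ for all }s\le t\Big\}
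\]
is nonempty and convex, and it is compact in $C^{(1)}$ by the Arzel\`a--Ascoli theorem. For $\la\in K$, \eqref{inc} gives
\[
\Phi_m(a\la)(t)-\Phi_m(a\la)(s)\le\omega(t-s)+a^-\big(\la(t)-\la(s)\big)\le\frac{\omega(t-s)}{1-a^-}.
\]
So $\la\mapsto\Phi_m(a\la)$ maps $K$ into itself. By the Schauder--Tychonoff theorem \cite[Theorem 5.28]{rud}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.
\qed

\subsection{Proof of Proposition \ref{p2} (particles without interaction)}\label{sec33}

The pair $(\oo X^n_i,\oo L^n_i)$ is a fixed continuous function of $(X_{0,i},W_i)$, and the same function maps $(\oo X_0,\oo W)$ to $(\oo X,\oo L)$. By \eqref{init} and \eqref{chaos}, $(X_{0,i})_{i\in[k]}\To\mu_0^{\otimes k}$. As the $W_i$ are i.i.d.\ and independent of $X_0$, the first assertion follows.

Fix $t$ and let $D_j=\oo L^n_j(t)-\la(t)$. Then $(D_1,D_2)$ converges in law to a pair of independent centered variables. Moreover, $|D_j|\le\|W_j\|_t+(1+|a|)\la(t)$, so $D_1$ and $D_1D_2$ are bounded in $L^2$. Hence $\E D_1D_2\to0$. By exchangeability, for every $\theta\in[0,1]^n$,
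\[
\E\Big[\Big(\frac1n\sum_j\theta_jD_j\Big)^2\Big]\le v_n(t):=\frac1n\,\E D_1^2+|\E D_1D_2|\to0 .
\]
For such $\theta$, both $A=n^{-1}\sum_j\theta_j\oo L^n_j$ and $B=\lan\theta\ran\la$ belong to $C_+$. By monotonicity, for any partition $0=t_0<\dots<t_p=T$,
\[
\|A-B\|_T\le\sum_{q=1}^p|A(t_q)-B(t_q)|+\max_q\big(\la(t_q)-\la(t_{q-1})\big).
\]
Writing a general $\theta\in[-1,1]^n$ as $\theta^+-\theta^-$, we get
\[
\eps_n\le2\sum_{q=1}^p\sqrt{v_n(t_q)}+2\max_q\big(\la(t_q)-\la(t_{q-1})\big).
\]
Let $n\to\infty$, and then refine the partition.
\qed

\subsection{Proof of Proposition \ref{p3} (the coupling)}\label{sec34}

Let $\al_n=1-\frac a{n-1}$ and $a_n=\frac{an}{n-1-a}$. Since $\al_n\to1$ and $a_n\to a$, we may take $n$ so large that $\al_n>0$ and $a_n>-1$. Equation \eqref{sys} reads
\begin{equation}\label{rew}
X_i=Z_i+f+\al_nL_i,\qquad f:=a_n\al_n\lan L\ran .
\end{equation}
By Skorohod's lemma, $\al_nL_i=\Psi(Z_i+f)$. Let $m=n^{-1}\sum_i\delta_{Z_i}$ and $g=a\la$. Then
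\[
F:=\Phi_mf=\al_n\lan L\ran,\qquad G:=\Phi_mg=\lan\oo L^n\ran,\qquad f=a_nF .
\]
Thus Lemma \ref{key} applies, for each realization, with $c=a_n$. By Proposition \ref{p2}, $\E G(T)\le\la(T)+\eps_n$ is bounded, and
\[
\E\|g-a_nG\|_T\le|a-a_n|\la(T)+|a_n|\eps_n\to0 .
\]
As $1+a_n\to1+a>0$, the quantity $\eta$ of the lemma satisfies $\E\eta\to0$. By the Cauchy--Schwarz inequality,
\[
\E\|F-G\|_T\le\E\eta+\sqrt{2\,\E\eta\;\E G(T)}\to0 .
\]
Since $f-g=a_n(F-G)-(g-a_nG)$, it follows that $\E\|f-g\|_T\to0$. Finally, \eqref{lip} gives, for every $i$,
\[
\|X_i-\oo X^n_i\|_T\le2\|f-g\|_T,\qquad
\al_n\|L_i-\oo L^n_i\|_T\le\|f-g\|_T+|1-\al_n|\,\oo L^n_i(T).
\]
Because $\E\oo L^n_i(T)=\E G(T)$ is bounded, \eqref{close} follows.
\qed

\section{Random reflection coefficients}\label{sec4}

We freeze the environment and compare \eqref{sys} with the same noninteracting particles as before. Apart from the bound on the coefficients, the comparison depends on the environment only through
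\[
\gamma_n=\max_{i\in[n]}\Big|\frac1{n-1}\sum_{j\ne i}\rho^n_{ij}-a\Big| .
\]

\begin{proposition}\label{p4}
Let the $\rho^n_{ij}$ be deterministic, with $|\rho^n_{ij}|\le r<1$ and $\gamma_n\to0$. Then \eqref{close} holds for every $T$, and hence so do \eqref{c1} and \eqref{c2}.
\end{proposition}

\noindent{\bf Proof.}
The hypotheses force $|a|\le r$, so Propositions \ref{p1} and \ref{p2} apply. Let
\[
d_i=\Big\|\frac1{n-1}\sum_{j\ne i}\rho_{ij}L_j-a\la\Big\|_T,\qquad
e_i=\Big\|\frac1{n-1}\sum_{j\ne i}\rho_{ij}\oo L^n_j-a\la\Big\|_T .
\]
By Skorohod's lemma and \eqref{lip}, $\|L_i-\oo L^n_i\|_T\le d_i$ and $\Delta^n_i\le3d_i$. The first of these bounds gives
\[
d_i\le r\lan d\ran_i+e_i .
\]
Averaging over $i$ yields $\lan d\ran\le\lan e\ran/(1-r)$. Since $\lan d\ran_i\le2\lan d\ran$, we obtain
\[
\Delta^n_i\le\frac{6}{1-r}\lan e\ran+3e_i .
\]
Now take $\theta_j=\rho_{ij}$ for $j\ne i$ and $\theta_i=0$ in the definition of $\eps_n$. This shows that $\max_i\E e_i\le2\eps_n+\gamma_n\la(T)\to0$, and \eqref{close} follows. The proof of Theorem \ref{th1} then gives \eqref{c1} and \eqref{c2}.
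\qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
By Hoeffding's inequality \cite[Theorem 2]{hoe}, the average of $N$ independent $[-1,1]$-valued variables deviates from its mean by more than $x>0$ with probability at most $2e^{-Nx^2/2}$. Applying this to each row,
\[
Q(\gamma_n>x)\le2n\,e^{-(n-1)x^2/2},
\]
which is summable in $n$. By the Borel--Cantelli lemma, $\gamma_n(\xi)\to0$ for $Q$-a.e.\ $\xi$. For each such $\xi$, Proposition \ref{p4} gives \eqref{c1} and \eqref{c2} under $Q_\xi$. Both are statements about the convergence of expectations of bounded functionals, with limits that do not depend on $\xi$. Integrating over $\xi$ and using bounded convergence proves them under $\mathbb Q$.
\qed

\end{document}
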